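\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Normal approximation in total variation]{Normal approximation in total variation for time-dependent intermittent and expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Birkhoff sums along arbitrary sequences of intermittent maps with parameters at most $\beta<1/2$. For smooth observables satisfying a nondegeneracy condition, we show that the law of the normalized sum agrees with its Edgeworth expansion in total variation, up to an error $O(N^{1-p/2})$ for every $p<1/\beta$. In particular, the central limit theorem holds in total variation at the rate $O(N^{-1/2})$ when $\beta<1/3$. The exponent $1/\beta$ is sharp, and for a fixed nonconstant observable the condition only requires avoiding at most one parameter value. For expanding circle maps the expansion holds to all orders. For multivariate Lipschitz observables we prove the expansion on convex sets, together with a local limit theorem at polynomially small scales. If $\beta<1/3$ and the observables are Lipschitz on the circle, this needs no assumption on the growth of the variance. The proof is based on a quantitative Liv\v{s}ic-type argument for twisted transfer operators, which uses no spectral gap.
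\end{abstract}

\maketitle

\section{Introduction}

This note is about the law of the sums
\[
S_N=\sum_{n=0}^{N-1}g_n(x_n),\qquad x_{n+1}=T_n(x_n),
\]
where $(T_n)$ is a prescribed sequence of chaotic interval maps, the observables $g_n$ take values in $\bR^d$, and only $x_0$ is random. Let $\Sigma$ be the covariance matrix of $S_N$, let $\lambda$ be its least eigenvalue, and set $W=\Sigma^{-1/2}(S_N-\bE S_N)$. The quality of normal approximation is measured by
\begin{equation}\label{eq:aim}
\sup_{F\in\mathcal H}\Big|\bE F(W)-\int F\,\Psi\Big|,
\end{equation}
where $\mathcal H$ is a class of test functions and $\Psi$ is the standard normal density or a refinement of it.

Lepp\"anen and Stenlund \cite{LS} used Stein's method to bound \eqref{eq:aim} for smooth and for Lipschitz test functions. For intermittent maps with parameters at most $\beta<1/3$ they obtained the Wasserstein bound $CN\lambda^{-3/2}\log N$, without the logarithm if $d=1$. Such a bound leaves open how rough the test functions may be, what the error consists of, and what happens when the variance grows slowly.

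Our purpose is to take for $\mathcal H$ the class of \emph{all} measurable functions bounded by one, and to determine the error up to the order permitted by the neutral fixed point. For independent summands, convergence in total variation is a consequence of an absolutely continuous component in their laws \cite{Pr,BC}. Here all summands are functions of one real number, and once $x_N$ is known the sum can take only finitely many values. Nevertheless, Theorem \ref{thm:tv} gives an Edgeworth expansion in total variation for $\beta<1/2$. As far as we know, both this expansion and the resulting total variation rate in the central limit theorem are new even for a single intermittent map. Theorem \ref{thm:convex} is a multivariate companion for convex sets. It yields a local limit theorem for sequential intermittent maps which, for $\beta<1/3$ and observables on the circle, holds whenever the variance diverges.

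The proof treats three scales. At low frequencies we expand the characteristic function in cumulants over a window adapted to the local size of the observables. At frequencies up to $\exp(\lambda^a)$, for a small $a>0$, we show that a twisted transfer operator must contract. If it did not, we could lift the phases of the conditional characteristic functions to real Lipschitz functions, and a count of their windings would force $S_N$ to be concentrated, up to a function of the symbols. Still finer scales are handled by integration by parts in $x_N$ and a small-ball estimate for $dS_N/dx_N$.

For a single intermittent map, Gou\"ezel \cite{G} proved Berry--Esseen and local limit theorems. Central limit theorems for sequences of such maps appear in \cite{NTV,HeL,LS}. More recently, Hafouta and Lepp\"anen \cite{HL} obtained Wasserstein-$2$ bounds for $\beta<1/4$, and Fleming-V\'azquez and Wang \cite{FW} proved the invariance principle when the standard deviation grows at least like $N^\kappa$ with $\kappa>\beta$. For uniformly expanding sequences, Lepp\"anen \cite{L} treated convex sets, and Dolgopyat and Hafouta \cite{DH1,DH2} proved Berry--Esseen and local limit theorems and a first-order expansion without growth assumptions. Higher-order expansions of distribution functions are known for stationary exponentially mixing systems \cite{FL,FP,CF} and for elliptic Markov chains \cite{DH3}.

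Several ideas used below come from earlier work. That absence of cancellation forces a cohomological reduction, and that connectedness excludes the lattice case, are principles taken from \cite{Do,DH2,DH3}. Our nondegeneracy condition is a version of Dolgopyat's nonintegrability condition \cite{Do}. We also use Gordin's martingale decomposition \cite{Go}, cumulant estimates in the tradition of \cite{SS,Ti}, and the memory loss theorem of Korepanov and Lepp\"anen \cite{KL}.

\subsection*{Notation}
The Lebesgue measure of $A$ is $|A|$, and $\|\cdot\|_1$ refers to Lebesgue measure. Time intervals consist of integers, and $|I|$ is then the cardinality. We write $\kappa_r(X)$ for the $r$th cumulant and $\kappa(X_1,\dots,X_r)$ for the joint cumulant. Positive constants $c,C$ may change between occurrences. In the main theorems they depend only on the parameters $K,\beta,p,d$ introduced below.

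\subsection*{Structure of the paper}
Section \ref{sec:main} states the main results. Sections \ref{sec:int} and \ref{sec:exp} apply them to intermittent and to expanding maps, and the former also discusses sharpness. The main results are proved in Section \ref{sec:proof}.

\section{Main results}\label{sec:main}

Fix $K\ge3$. The point $x_0\in[0,1]$ has law $\mu$ with density $\rho$. We consider two models.
\begin{itemize}
\item[(I)] Let $0<\beta<1/2$ and $T_n=\mathsf T_{\alpha_n}$ with $0\le\alpha_n\le\beta$, where, as in \cite{LSV},
\[
\mathsf T_\alpha(x)=x(1+2^\alpha x^\alpha)\ \text{ on }[0,\tfrac12),\qquad \mathsf T_\alpha(x)=2x-1\ \text{ on }[\tfrac12,1].
\]
The density $\rho$ is decreasing, $x^{1+\beta}\rho$ is increasing, and $\rho\le2^\beta(2+\beta)x^{-\beta}$. This includes Lebesgue measure and the invariant densities of the maps.
\item[(E)] Each $T_n$ is a $C^2$ map of $\bR/\bZ$ with $T_n(0)=0$, $1+K^{-1}\le T_n'\le K$ and $|T_n''|\le K$. The function $\log\rho$ is $K$-Lipschitz on $[0,1]$. Here $\beta\in(0,1/3)$ is arbitrary.
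\end{itemize}
Put $q=1/\beta$. In both models $T_n$ maps each of at most $K$ consecutive intervals, its \emph{branches}, increasingly onto $[0,1]$. We denote the inverses by $h_{n,1},h_{n,2},\dots$, and the last of them by $R_n$. The \emph{symbol} $\omega_n$ is the index of the branch containing $x_n$.

Throughout, $g_n:[0,1]\to\bR^d$ is bounded by $K$ and is $K$-Lipschitz on each branch of $T_n$. Define polynomials $P_j$ by the formal identity
\[
\exp\Big(\sum_{r\ge3}z^{r-2}\,\frac{i^r\kappa_r(s\cdot W)}{r!}\Big)=1+\sum_{j\ge1}z^jP_j(s).
\]
For $p>2$, the Edgeworth density $\Psi_p$ is given by
\[
\int e^{is\cdot x}\Psi_p(x)\,dx=e^{-|s|^2/2}\Big(1+\sum_{1\le j<p-2}P_j(s)\Big).
\]
For $p\le3$ it is the standard normal density.

\subsection{Total variation}
If $g_n$ depends only on the symbol, then $S_N$ is discrete. We need to exclude observables cohomologous to these. Set
\[
\zeta_0=0,\qquad \zeta_{n+1}=(g_n+\zeta_n)\circ R_n,\qquad \tilde g_n=g_n+\zeta_n-\zeta_{n+1}\circ T_n,
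\]
so that $\tilde g_n$ vanishes on the last branch. The nondegeneracy condition reads:
\begin{itemize}
\item[(N)] For each unit vector $v\in\bR^d$, any $K$ consecutive times include a time $n$ such that $v\cdot\tilde g_n$ has oscillation at least $1/K$ on some branch of $T_n$.
\end{itemize}
By Lemma \ref{lem:N}, it implies $cN-C\le\lambda\le CN$. Our first main result is the following.

\begin{thm}\label{thm:tv}
Consider model {\rm(I)} or {\rm(E)} with $d=1$. Assume {\rm(N)}, and that $g_n$ is $C^2$ on each branch with $|g_n''|\le K$. Let $2<p<1/\beta$ and $\lambda\ge1$. Then, for every Borel set $A\subset\bR$,
\begin{equation}\label{eq:main}
\Big|\mu(W\in A)-\int_A\Psi_p\Big|\le C\lambda^{1-p/2}\min\{1,|A|\}+C\lambda^{1-p}.
\end{equation}
\end{thm}

\begin{remark}
Thus the total variation distance from $W$ to the standard normal law is $O(N^{-1/2})$ if $\beta<1/3$. It is $O(N^{1-\frac1{2\beta}+\ve})$ for every $\ve>0$ if $1/3\le\beta<1/2$. The restriction $d=1$ is necessary, since otherwise $W$ is supported on finitely many Lipschitz curves.
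\end{remark}

\subsection{Convex sets and local limits}
For convex sets, (N) can be replaced by a condition involving neither nondegeneracy nor growth:
\begin{itemize}
\item[(C)] The model is (I) with $\beta<1/3$, and each $g_n$ is $K$-Lipschitz on $[0,1]$ with $g_n(0)=g_n(1)$.
\end{itemize}

\begin{thm}\label{thm:convex}
Let $d\ge1$, $2<p<1/\beta$ and $\lambda\ge1$. Assume {\rm(N)} or {\rm(C)}. Then \eqref{eq:main} holds for every convex set $A\subset\bR^d$.
\end{thm}

Taking $A$ to be a short interval gives a local limit theorem.

\begin{cor}
Let $d=1$ and $2<p<1/\beta$. Assume {\rm(N)} or {\rm(C)}, and that $\sigma^2=\Var S_N\to\infty$. If $\ell/\sigma\to0$ and $\ell\sigma^{2p-3}\to\infty$, in particular if $\ell>0$ is fixed, then
\[
\sup_{x\in\bR}\Big|\frac\sigma\ell\,\mu\big(S_N-\bE S_N\in[x,x+\ell]\big)-\frac{e^{-x^2/2\sigma^2}}{\sqrt{2\pi}}\Big|\to0 .
\]
\end{cor}

\begin{remark}
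We do not treat the endpoint $p=1/\beta$, nor slowly growing variance when $1/3\le\beta<1/2$.
\end{remark}

\section{Application I: intermittent maps}\label{sec:int}

\subsection{A fixed observable}
Let $g_n=g:[0,1]\to\bR$ be Lipschitz. Write $L_\alpha$ and $R$ for the inverse branches of $\mathsf T_\alpha$, and set
\[
u=\sum_{k\ge1}\big(g\circ R^k-g(1)\big),\qquad \psi_\alpha=(g+u)\circ L_\alpha-u .
\]
Let $E_g$ be the set of $\alpha\in[0,\beta]$ for which $\psi_\alpha$ is constant. For such $\alpha$, the function $g+u-u\circ\mathsf T_\alpha$ depends only on the symbol.

\begin{thm}\label{thm:fixed}
If $g$ is not constant, then $E_g$ has at most one element. Suppose that, among any $K$ consecutive parameters $\alpha_n$, one lies at distance at least $1/K$ from $E_g$. Then {\rm(N)} holds, with a constant depending only on $g,K,\beta$. Hence the variance grows linearly and Theorem \ref{thm:convex} applies. If $g\in C^2[0,1]$, so does Theorem \ref{thm:tv}.
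\end{thm}

\begin{proof}
Let $\alpha<\alpha'$ belong to $E_g$ and put $G=g+u$. The function $G\circ L_\alpha-G\circ L_{\alpha'}$ is constant and vanishes at $0$. So $G$ is invariant under $L_\alpha\circ\mathsf T_{\alpha'}$ on $[0,1/2)$. As $L_\alpha<L_{\alpha'}$ on $(0,1)$, all orbits of this map tend to $0$, and $G$ is constant on $[0,1/2]$. Then $u=G\circ L_\alpha-\psi_\alpha$ is constant. Since $u=G\circ R-g(1)$, the continuous function $g$ is constant on both halves of $[0,1]$, hence constant.

Next, $\tilde g_n\circ L_{\alpha_n}$ differs from $\psi_{\alpha_n}$ by a constant plus $O(2^{-n})$. The function $\alpha\mapsto\osc\psi_\alpha$ is continuous, so it is bounded below on compact sets disjoint from $E_g$. This gives (N).
\end{proof}

The constants are uniform over sequences. The theorem therefore covers each row of a quasistatic array, and each realization of a random system, whose parameters stay away from $E_g$.

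\subsection{Sharpness}
The next result shows that \eqref{eq:main} fails for every $p>1/\beta$.

\begin{prop}
Let $\alpha_n=\beta\notin E_g$, let $\mu$ be the absolutely continuous invariant measure, and suppose $g(0)\ne\mu(g)$. Given $p>2$ and $\ve>0$, for all large $N$ the left side of \eqref{eq:main} is at least $cN^{1-\frac1{2\beta}-\ve}$ for some half-line $A$.
\end{prop}

\begin{proof}
Let $m=\lfloor N^{1/2+a}\rfloor$ with $a>0$ small. For $i\le N/2$, let $A_i$ be the event that $x_i\ge1/2$ and the next visit to $[1/2,1]$ occurs between $m$ and $2m$ steps later. Then $\mu(A_i)\asymp m^{-q}$, because $L_\beta^k(1)\sim ck^{-q}$. This excursion contributes at least $cm$ in absolute value to $S_N-\bE S_N$.

By bounded distortion (Lemma \ref{lem:basic}), $\mu(A_i\cap A_j)\le Cm^{-2q}$ for $i\ne j$. By the same lemma and Chebyshev's inequality, given $A_i$ the centered sums before and after the excursion are $o(m)$ with probability $1-o(1)$. Bonferroni's inequality now gives $\mu(|W|\ge cN^a)\ge cNm^{-q}$. On the other hand, $\Psi_p$ is a Gaussian times a polynomial with coefficients $N^{O(1)}$, so its mass on $\{|x|\ge cN^a\}$ is smaller than any power of $N$.
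\end{proof}

The exponent of the last term in \eqref{eq:main} is also sharp. In the same stationary setting, if $g\neq0$ is supported in $(0,1/2)$ and $\mu(g)=0$, then $E_g=\emptyset$ and $W$ has an atom of mass at least $cN^{1-1/\beta}$ at $0$.

\begin{remark}\upshape
In Theorem \ref{thm:tv}, (N) cannot be replaced by (C). The reason is the singularity of the occupation measure of Takagi's function \cite{Bu}. Take $\alpha_n=0$, Lebesgue measure, and $\tau(x)=\min\{x,1-x\}$. Let $g_n=\tau$ for $n<M$ and $g_n=2^{-n}\tau$ for $n\ge M$. The summands are uncorrelated, so $\lambda\ge M/48$ for $N\ge M$.

For $n\ge M$ the slope of $S_n$ performs a simple random walk. On a dyadic interval of generation $n$ where the slope is zero, $S_N$ varies by at most $2^{-n}$. Flipping all binary digits between two consecutive zeros of the slope leaves the subsequent values of the sum unchanged. Thus the intervals where the $(k+1)$st zero occurs fall into groups of $2^k$ with a common image under $S_N$, and their union has an image of measure at most $2^{-k}$. By recurrence, the total variation distance to the normal law tends to $1$ as $N\to\infty$, for every $M$.
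\end{remark}

\section{Application II: expanding circle maps}\label{sec:exp}

\begin{thm}
Let $T$ be a map as in {\rm(E)} and let $g\in C^2(\bR/\bZ)$. Suppose that $g$ is not of the form $\mathrm{const}+u\circ T-u$ with $u$ continuous on the circle. If $(T_n,g_n)$ are as in {\rm(E)} and sufficiently $C^2$-close to $(T,g)$, then \eqref{eq:main} holds for every $p>2$ and every Borel set $A$, with $\lambda\asymp N$ for large $N$.
\end{thm}

\begin{proof}
Let $R$ be the last inverse branch of $T$, define $u$ as in Section \ref{sec:int}, and put $\tilde g=g+u-u\circ T$. At each interior endpoint of a branch, $\tilde g$ jumps by $u(1)-u(0)$, while $\tilde g(1)=\tilde g(0)$. If $\tilde g$ were constant on each branch, we would get $u(1)=u(0)$ and $\tilde g$ constant, which is excluded.

Up to a constant and an error exponentially small in $k$, the function $\tilde g_n\circ h_{n,j}$ depends continuously on the last $k$ maps and observables. So (N) holds for all nearby sequences, and Theorem \ref{thm:tv} applies.
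\end{proof}

For example, $\sum_{n<N}\cos(2\pi2^nx)$ admits Edgeworth expansions of all orders in total variation.

\section{Proofs for main results}\label{sec:proof}

\subsection{Basic estimates}
In model (I) set $Y=[1/2,1]$, $\dist(x,y)=|\log(x/y)|$ and $\gamma=1/2$. In model (E) set $Y=[0,1]$, $\dist(x,y)=|x-y|$ and $\gamma=K/(K+1)$. In both cases $|x-y|\le\dist(x,y)$, and the two metrics are comparable on $Y$. Put $\theta(k)=(1+k)^{1-q}$. A symbol is \emph{good} if its branch lies in $Y$. The last symbol is always good.

Let $\mu_n$ and $\rho_n$ be the law and the density of $x_n$. The class of initial densities contains $1$ and is preserved by the dynamics. For (I) see \cite{LSV,AHNTV}; for (E), enlarge the bound on $\log\rho$. We may therefore restart the process at any time.

A word $\omega$ on $I=[m,n)$ determines the map $h_\omega=h_{m,\omega_m}\circ\dots\circ h_{n-1,\omega_{n-1}}$, which sends $x_n$ to $x_m$. Let $\nu(\omega)$ be its number of good symbols, and let $s_\omega(y)$ be the value of $S_I=\sum_{j\in I}g_j(x_j)$ on the corresponding orbit with $x_n=y$. Given $x_n=y$, the word has probability
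\[
\pi_\omega(y)=h_\omega'(y)\rho_m(h_\omega y)/\rho_n(y).
\]
We write $\nu_I$ for the random number of good symbols in $I$. For $d=1$ we write $\sigma_I^2=\Var S_I$ and $\sigma=\sigma_{[0,N)}$, and define
\[
\cL_I^t\phi=\sum_\omega h_\omega'\,e^{its_\omega}\,\phi\circ h_\omega .
\]
These operators do not increase the $L^1$ norm.

\begin{lem}\label{lem:basic}
Let $\omega$ be a word on $I=[m,n)$.
\begin{itemize}
\item[(i)] The map $h_\omega$ is $\gamma^{\nu(\omega)}$-Lipschitz for $\dist$. The functions $s_\omega$, $\log h_\omega'$, $\log\rho_n$ and $\log\pi_\omega$ are $C$-Lipschitz for $\dist$, and $c\le\rho_n\le Cx^{-\beta}$.
\item[(ii)] For $y\in Y$ we have $c\mu_m(h_\omega Y)\le\pi_\omega(y)\le C\mu_m(h_\omega Y)$.
\item[(iii)] For $\ell\ge1$ we have $\mu(\nu_I<\ell)\le C\ell^q\theta(|I|)$. Hence $\bE\gamma^{\nu_I}\le C\theta(|I|)$.
\item[(iv)] Let $\phi\le Ax^{-\beta}$ be a probability density with $|\log\phi(x)-\log\phi(y)|\le A\dist(x,y)^\eta$ whenever $\dist(x,y)\le1$, where $0<\eta\le1$. Then $\|\cL_I^0\phi-\rho_n\|_1\le C(A,\eta)\theta(|I|)$.
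\end{itemize}
\end{lem}

\begin{proof}
Item (ii) follows from (i). In model (E), items (i) and (iv) are classical and (iii) is trivial. Consider model (I).

(i) For an inverse branch $h$ put $\chi_h=yh'/h$ and $A_h=yh''/h'$. Direct computation gives $\chi_R\le1/2$ and $A_R=0$. For $L=L_\alpha$ it gives $\chi_L\le1$ and $|A_L|=(1+\alpha)\chi_L(1-\chi_L)$. We have
\[
\chi_{h\circ k}=(\chi_h\circ k)\chi_k,\qquad A_{h\circ k}=(A_h\circ k)\chi_k+A_k .
\]
By induction, $\chi_{h_\omega}\le\gamma^{\nu(\omega)}$ and $|A_{h_\omega}|\le2(1-\chi_{h_\omega})\le2$. In particular $|dx_j/d\log y|\le\gamma^{\nu_{[j,n)}}x_j$.

If $k$ consecutive left symbols begin at time $j$, then $x_j\le L_\beta^k(1)\le C(1+k)^{-q}$. So the sum of $x_j$ over the times with a given value of $\nu_{[j,n)}$ is bounded, which proves the claim about $s_\omega$. The claims about $\rho_n$ follow from the conditions in (I).

(iii) The probability that $k$ given consecutive symbols are all left is at most $CL_\beta^k(1)^{1-\beta}\le C\theta(k)$. Split $I$ into $\ell$ nearly equal parts. If $\nu_I<\ell$, one of them has no good symbol.

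(iv) This is \cite[Theorem 3.8 and Remarks 3.3, 3.9]{KL}, which gives memory loss $O(k^{1-q})$, uniformly over sequences, for measures with two properties. The mass not entering $Y$ within $k$ steps must be $O(k^{1-q})$, and each branch of the first entry map must push the measure to a density on $Y$ with uniformly H\"older logarithm. Both properties follow from (i) and the assumptions on $\phi$. Parameters $\alpha_n=0$ are included by continuity.
\end{proof}

We record two consequences of (i). If $\omega$ ends in a good symbol, then $s_\omega$ and $\log h_\omega'$ are $C$-Lipschitz for the Euclidean metric, and $h_\omega[0,1]$ has $\dist$-diameter at most $C\gamma^{\nu(\omega)}$. Also, if $|U|\le1$ and $U\circ h_\omega$ is $A$-Lipschitz for $\dist$ for all words on $[0,n)$, then
\begin{equation}\label{eq:condlip}
y\mapsto\bE(U\mid x_n=y)=\sum_\omega\pi_\omega(y)U(h_\omega y)\quad\text{is $C(1+A)$-Lipschitz for $\dist$.}
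\end{equation}

Fix $\eta\in(0,1)$. For a function $U$ of $x_0$, let $\|U\|_n$ be the sum of $\sup|U|$ and the largest $\eta$-H\"older constant, for $\dist$, of $U\circ h_\omega$ over words on $[0,n)$. This norm is submultiplicative and nonincreasing in $n$.

\begin{lem}\label{lem:cum}
We have $\bE|\bE(U\mid x_{n+k})-\bE U|\le C\|U\|_n\theta(k)$. If $n_1\le\dots\le n_r$ and $U_i$ is a function of $x_{n_i}$ for each $i\ge2$, then
\[
|\kappa(U_1,\dots,U_r)|\le C^rr!\,\theta(n_r-n_1)\prod_i\|U_i\|_{n_i+1}.
\]
\end{lem}

\begin{proof}
We may take $U$ real with $\|U\|_n\le1/2$. The first claim is then Lemma \ref{lem:basic}(iv) for the density $\rho_n\bE(1+U\mid x_n)/\bE(1+U)$.

For the second, write the cumulant as $\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\bE\prod_{i\in B}U_i$, the sum being over partitions, and note that $\sum_{\mathcal P}|\mathcal P|!\le2^rr!$. This settles the case $n_r=n_1$. Otherwise, split the variables at the largest gap between the $n_i$, which is at least $(n_r-n_1)/r$. Replacing the later group by an independent copy makes the cumulant vanish. By the first claim, it changes the moment over $B$ by at most $Cr^q\theta(n_r-n_1)\prod_{i\in B}\|U_i\|_{n_i+1}$.
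\end{proof}

In particular $\sigma_I^2\le C|I|$. If $q>3$, the covariance of the sums over two adjacent intervals is bounded.

\subsection{Removing a coboundary}

\begin{lem}\label{lem:normal}
Let $d=1$ and $\bar g_n=g_n-\mu_n(g_n)$. There are functions $H_n$ on $[0,1]$ with Lipschitz norm at most $C$ and $H_0=0$, such that $f_n=\bar g_n+H_n-H_{n+1}\circ T_n$ and $a_n=\int f_n^2\,dx$ satisfy
\[
\sum_{n<N}a_n\le C\sigma^2,\qquad \sup|f_n|^3\le Ca_n .
\]
\end{lem}

\begin{proof}
Let $U_n(y)=\sum_{j<n}\bE(\bar g_j(x_j)\mid x_n=y)$. We first bound its Lipschitz norm on $Y$. Given $j<n$, put $m=\lceil(j+n)/2\rceil$ and $G(x)=\bE(\bar g_j(x_j)\mid x_m=x)$. The $j$th term of $U_n$ is $\sum_\omega\pi_\omega\,G\circ h_\omega$, summed over words on $[m,n)$. By \eqref{eq:condlip} and Lemma \ref{lem:basic}(i),(ii), its Lipschitz norm on $Y$ is at most
\[
C\sum_\omega\Big(\int_{h_\omega Y}|G|\,d\mu_m+\gamma^{\nu(\omega)}\mu_m(h_\omega Y)\Big)\le C\theta(n-j).
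\]
The last inequality uses Lemmas \ref{lem:cum} and \ref{lem:basic}(iii). These bounds are summable, since $q>2$.

Set $H_{n+1}=(\bar g_n+U_n)\circ R_n$, which is uniformly Lipschitz because $R_n[0,1]\subset Y$. Set also $M_n=\bar g_n+U_n-U_{n+1}\circ T_n$ and $M_{-1}=0$. The variables $M_n(x_n)=\bE(S_N\mid x_n)-\bE(S_N\mid x_{n+1})$ are orthogonal. As $\rho_n\ge c$, we get $\sum_{n<N}\int M_n^2\,dx\le C\sigma^2$. Since $H_{n+1}-U_{n+1}=M_n\circ R_n$,
\[
f_n=M_n+M_{n-1}\circ R_{n-1}-M_n\circ R_n\circ T_n ,
\]
which gives the first inequality. The second holds for any bounded function that is $C$-Lipschitz on each branch.
\end{proof}

\begin{lem}\label{lem:N}
Assume {\rm(N)} and let $B>0$. There are $c,C>0$ such that, for all intervals $I$, unit vectors $v$ and constants $|c_{n,j}|\le B$,
\[
\Var\sum_{n\in I}\big(v\cdot g_n(x_n)-c_{n,\omega_n}\big)\ge c|I|-C .
\]
\end{lem}

\begin{proof}
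Apply Lemma \ref{lem:normal} to these observables on $I$, and put $Z_n=v\cdot\zeta_n-H_n$. The $Z_n$ have uniformly bounded Lipschitz constants, and $v\cdot\tilde g_n-f_n-Z_n+Z_{n+1}\circ T_n$ is constant on each branch. On the last branch this says $Z_{n+1}=(Z_n+f_n)\circ R_n+\mathrm{const}$.

Iterating $k$ times, we find that the oscillation of $v\cdot\tilde g_n$ on any branch is at most $C\gamma^k+C\sum_{i=n-k}^n\sup|f_i|$, provided $[n-k,n]\subset I$. Fix $k$ large. By (N), any $K+k$ consecutive times in $I$ include a time $i$ with $a_i\ge c$.
\end{proof}

\subsection{Low frequencies}

\begin{prop}\label{prop:low}
Let $d=1$ and $\sigma\ge1$. Suppose that either $3<p<q$, or $2<p<q\le3$ and $N\le C\sigma^2$. Put $a_0=\min\{1/3,1-2/p\}$. Then $|\kappa_r(S_N)|\le C\sigma^2$ for $3\le r<p$, and for $|t|\le c\sigma^{a_0-1}$,
\[
\Big|\bE e^{it(S_N-\bE S_N)}-\exp\sum_{2\le r<p}\frac{(it)^r}{r!}\kappa_r(S_N)\Big|\le C\sigma^2|t|^p .
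\]
\end{prop}

\begin{proof}
\emph{Step 1: weights.} We write $S_N-\bE S_N=\sum_{n<N}X_n$, where $X_n$ is a centered function of $x_n$. We also choose bounded weights $w_n\ge\|X_n\|_{n+1}$ with $\sum w_n^r\le C\sigma^2$ for $r\ge\min\{p,4\}$.

If $q\le3$, take $X_n=\bar g_n(x_n)$ and $w_n=C$. If $q>3$, take $f_n$ from Lemma \ref{lem:normal} and add $H_N\circ T_{N-1}$ to $f_{N-1}$; the estimates of the lemma persist. Let $X_n=f_n(x_n)-\mu_n(f_n)$. By interpolation we may take $w_n=Ca_n^{(1-\eta)/3}$, and we choose $\eta$ small.

Put $w_{j,n}=w_j+\dots+w_n$. The sum of $w_{n_1}\cdots w_{n_r}$ over all $r$-tuples with minimum $j$ and maximum $n$ is at most $r^2w_jw_nw_{j,n}^{r-2}$. For real $2<r<q$, H\"older's inequality for each fixed value of $k=n-j+1$ gives
\begin{equation}\label{eq:holder}
\sum_{j\le n}w_jw_nw_{j,n}^{r-2}\theta(n-j)\le\sum_{k\ge1}k^{r-2}\theta(k-1)\sum_nw_n^r\le C\sum_nw_n^r .
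\end{equation}

\emph{Step 2: cumulants.} We claim that $\sum|\kappa(X_{n_1},\dots,X_{n_r})|\le C\sigma^2$ for $3\le r<p$. For $r\ge4$ this follows from Lemma \ref{lem:cum} and \eqref{eq:holder}. For $r=3$, the Cauchy--Schwarz inequality gives
\[
\bE|X_n|^3\le C\Big(\int f_n^6\Big)^{1/2}\Big(\int x^{-2\beta}\Big)^{1/2}\le Ca_n^{7/6}.
\]
So for $i\le j\le k$, the quantity $|\kappa(X_i,X_j,X_k)|$ is bounded both by $C(a_ia_ja_k)^{7/18}$ and by $C(a_ia_ja_k)^{(1-\eta)/3}\theta(k-i)$. The geometric mean with weights $6\eta$ and $1-6\eta$ is at most $C(a_i+a_j+a_k)\theta(k-i)^{1-6\eta}$. For small $\eta$ we have $(q-1)(1-6\eta)>2$, and the sum over $i,j,k$ is at most $C\sum a_n$.

\emph{Step 3: a recursion.} Let $\varphi_n=\bE e^{it(X_0+\dots+X_{n-1})}$, and let $Q_n$ be the sum in the exponent of the statement, formed with $X_0+\dots+X_{n-1}$ in place of $S_N$. Put
\[
\ve_n=|t|^pw_n\sum_{j\le n}w_jw_{j,n}^{p-2}\theta(n-j).
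\]
By \eqref{eq:holder}, $\sum\ve_n\le C\sigma^2|t|^p\le C$. Fix $n$ and a small constant $c_1$. Let $m\in[0,n]$ be minimal with $|t|w_{m,n}\le c_1$, and set
\[
P=e^{it(X_0+\dots+X_{m-1})},\qquad Z=X_m+\dots+X_n,\qquad Z'=Z-X_n .
\]
Then $\|P\|_m\le C$ by Lemma \ref{lem:basic}(i). Since $|tZ|$ and $|tZ'|$ are uniformly small, their cumulant expansions converge, and
\[
\varphi_{n+1}=\bE e^{itZ}\sum_{r\ge0}\frac{(it)^r}{r!}\kappa(P,\underbrace{Z,\dots,Z}_r).
\]
The same formula with $Z'$ gives $\varphi_n$. The two series differ by joint cumulants containing both $P$ and $X_n$. Put $z_n=\bE e^{itZ}/\bE e^{itZ'}$. If $m=0$ then $\varphi_{n+1}=z_n\varphi_n$. Otherwise Lemma \ref{lem:cum} yields
\[
|\varphi_{n+1}-z_n\varphi_n|\le C\theta(n-m)\sum_{r\ge1}(C|t|)^rr^2w_nw_{m,n}^{r-1}\le C|t|w_n\theta(n-m)\le C\ve_n .
\]
The last step holds because $\sum_{j=m-1}^nw_jw_{j,n}^{p-2}\ge w_{m-1,n}^{p-1}/(p-1)\ge c|t|^{1-p}$.

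Both $\log z_n$ and $Q_{n+1}-Q_n$ are sums of joint cumulants over tuples with maximum $n$. Let $j$ denote the minimum of a tuple and $r$ its length. The two sums differ by the tuples with $r\ge p$ and $j\ge m$, for which $|t|w_{j,n}\le c_1$, and those with $r<p$ and $j<m$, for which $|t|w_{j,n}>c_1$. For either type, summing over $r$,
\[
\sum_rC^rr^2|t|^rw_{j,n}^{r-2}\le C|t|^pw_{j,n}^{p-2}.
\]
Hence $\log z_n=Q_{n+1}-Q_n+O(\ve_n)$.

\emph{Step 4: stability.} We have $\operatorname{Re}(Q_N-Q_n)\le C$ for all $n\le N$. Indeed, by Step 2 the terms of order at least three contribute $O(\sigma^2|t|^3)=O(1)$. The quadratic term is at most $t^2$ times the absolute covariance of $\sum_{j<n}X_j$ and $\sum_{j\ge n}X_j$. That covariance is $O(1)$ if $q>3$. Otherwise it is $O(N^{3-p})$, and $t^2N^{3-p}\le C$.

Thus the products $\prod_{k\ge n}z_k$ are bounded. Solving the recursion gives $\varphi_N=e^{Q_N}+O(\sum\ve_n)$.
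\end{proof}

We will use the following consequence. If $\sigma$ is large enough, then
\begin{equation}\label{eq:spread}
|\bE e^{itS_N}|\le1/5\qquad\text{for }2\le|t|\sigma\le3 .
\end{equation}

\subsection{Contraction over one block}
The next proposition is the main step.

\begin{prop}\label{prop:block}
Let $d=1$ and assume {\rm(N)} or {\rm(C)}. For every $A>0$ there are $\delta,C_*>0$ with the following property. If $F:[0,1]\to\bR$ is $A$-Lipschitz, $t\ne0$, and
\[
\sigma_I\ge C_*\big(|t|^{-1}+\log^6(2+|t|)\big),
\]
then $\|\cL_I^te^{itF}\|_1\le1-\delta$.
\end{prop}

\begin{proof}
Relabel time so that $I=[0,N)$, and assume $F(0)=0$. In this proof $\bP$ and $\bE$ refer to the process started from Lebesgue measure. The original law of $x_0$, which defines $\sigma_I$, is denoted by $\mu$.

\emph{Step 1: small $t$.} Choose $k$ large and then $t_0$ small, and suppose $|t|\le t_0$. Let $I'=[k,n)$ with $n$ minimal such that $|t|\sigma_{I'}\ge2$. One summand changes the standard deviation by at most $C$. So $|t|\sigma_{I'}\le3$, and $n+k\le N$ if $C_*$ is large. For any function $V$ of $x_{n+k}$ with $|V|\le1$, Lemmas \ref{lem:cum} and \ref{lem:basic}(iv) and \eqref{eq:spread} give
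\[
|\bE(e^{it(F+S_{n+k})}V)|\le|\mu(e^{itS_{I'}})|+C\theta(k)+C|t|k\le1/2 .
\]
Hence $\|\cL_I^te^{itF}\|_1\le1/2$.

From now on $|t|\ge t_0$, and constants may depend on $t_0$ and $A$. We suppose that $\|\cL^t_Ie^{itF}\|_1>1-\delta$ and derive a contradiction.

\emph{Step 2: a martingale.} Let $u_n(y)=\bE(e^{it(F(x_0)+S_n)}\mid x_n=y)$. By \eqref{eq:condlip}, $u_n$ is $C|t|$-Lipschitz for $\dist$. The variables
\[
V_n=u_n(x_n)e^{it(S_N-S_n)}=\bE(V_0\mid x_n)
\]
form a reverse martingale with $|V_0|=1$. Its increments have modulus $|\Delta_n(x_n)|$, where $\Delta_n=e^{itg_n}u_n-u_{n+1}\circ T_n$. Since $\bE|u_N(x_N)|>1-\delta$,
\begin{equation}\label{eq:energy}
\sum_{n<N}\bE|\Delta_n(x_n)|^2=1-\bE|u_N(x_N)|^2\le2\delta .
\end{equation}

Put $\ell=\lceil C_0\log^2(2+|t|)\rceil$ and $m=\max\{0,n-\ell\}$. For $y\in Y$,
\[
1-|u_n(y)|^2=\bE\big(1-|u_m(x_m)|^2\mid x_n=y\big)+\sum_{m\le j<n}\bE\big(|\Delta_j(x_j)|^2\mid x_n=y\big).
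\]
The first term vanishes if $m=0$. Otherwise, by Lemma \ref{lem:basic}(i),(ii), it is at most $C\delta+C\bE\min\{1,|t|\gamma^{\nu_{[m,n)}}\}$. By Lemma \ref{lem:basic}(iii) this is below $1/4$ when $C_0$ is large and $\delta$ is small. Markov's inequality and \eqref{eq:energy} now give
\begin{equation}\label{eq:bad}
\sum_{n\le N}\big|\{y\in Y:|u_n(y)|<1/2\}\big|\le C\ell .
\end{equation}

\emph{Step 3: lifting the phases.} The functions $u_n$ need not be regular near the neutral point. We replace them by
\[
\tilde u_0=u_0,\qquad \tilde u_{n+1}=(e^{itg_n}u_n)\circ R_n=u_{n+1}+\Delta_n\circ R_n ,
\]
which are $C|t|$-Lipschitz on $[0,1]$ for the Euclidean metric. Extend $\tilde u_n/|\tilde u_n|$ from the set $\{|\tilde u_n|\ge1/2\}$ to $[0,1]$ by interpolating along shortest arcs of the unit circle. Write the extension as $e^{i\xi_n}$, with $\xi_n$ real and of Lipschitz norm at most $C|t|$. Define
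\[
\psi_n=tg_n+\xi_n-\xi_{n+1}\circ T_n .
\]
With $\Delta_{-1}=0$, we have
\[
e^{itg_n}\tilde u_n-\tilde u_{n+1}\circ T_n=\Delta_n+e^{itg_n}\Delta_{n-1}\circ R_{n-1}-\Delta_n\circ R_n\circ T_n .
\]
Where $|\tilde u_n|$ and $|\tilde u_{n+1}\circ T_n|$ are both at least $1/2$, the quantity $|e^{i\psi_n}-1|$ is at most four times the modulus of this expression. So \eqref{eq:energy} and \eqref{eq:bad} give $\sum_n\int|e^{i\psi_n}-1|^2\,dx\le C\ell$.

On the $j$th branch, choose the integer $k_{n,j}$ minimizing the supremum of $|\psi_n-2\pi k_{n,j}|$, and put $\tilde\psi_n=\psi_n-2\pi k_{n,j}$ there. Note that $|k_{n,j}|\le C|t|$. Let $b_n=\sup|\tilde\psi_n|$ and $\hat b_n=\min\{b_n,b_n^3\}$. We claim that $\hat b_n\le C|t|\int|e^{i\psi_n}-1|^2\,dx$.

To see this, work on the branch where the supremum is attained, on which $\psi_n$ is $C|t|$-Lipschitz. If $b_n\le\pi/2$, then $|\tilde\psi_n|\ge b_n/2$ on an interval of length $cb_n/|t|$, which proves the claim. If $b_n>\pi/2$, the range of $\psi_n$ is an interval containing a point at distance more than $\pi/2$ from $2\pi\bZ$, so the integral is at least $c/|t|$. The range also has length at least $b_n-\pi$. For $b_n\ge3\pi$, the change of variables formula therefore bounds the integral below by $cb_n/|t|$. The claim follows, and with it
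\begin{equation}\label{eq:slips}
\sum_{n<N}\hat b_n\le C|t|\ell .
\end{equation}

\emph{Step 4: following an orbit.} Put $A_n=\sum_{j<n}\tilde\psi_j(x_j)$, so that
\begin{equation}\label{eq:tele}
tS_n+\xi_0(x_0)-\xi_n(x_n)=A_n+2\pi\sum_{j<n}k_{j,\omega_j}.
\end{equation}
Let $\Omega$ be the event that $\max_n|V_n-V_0|\le1/10$, and that $|\tilde u_n(x_n)-u_n(x_n)|\le1/10$ whenever $n\le N$ and $x_n\in Y$. By Doob's inequality, \eqref{eq:energy}, and the boundedness of $\rho_n$ on $Y$, we have $\bP(\Omega^c)\le C\delta$.

On $\Omega$, at each visit to $Y$, the number $\tilde u_n(x_n)e^{it(S_N-S_n)}$ is within $1/5$ of $V_0=e^{i(\xi_0(x_0)+tS_N)}$. By \eqref{eq:tele}, $A_n$ is then within $1/4$ of $2\pi\bZ$. Cut $[0,N)$ into stretches, starting a new one at each visit to $Y$, and let $Z_i$ be the sum of $b_n$ over the $i$th stretch. Between consecutive visits, the multiple of $2\pi$ nearest to $A_n$ does not change if $Z_i<1$, and changes by at most $2Z_i$ otherwise. Hence, on $\Omega$,
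\[
|A_N|\le2+2\sum_iZ_i1_{\{Z_i\ge1\}} .
\]

Let $m_n$ be the length of the stretch containing $n$. By Lemma \ref{lem:basic}(iii), $\bP(m_n\ge k)\le C\theta(k)$, so $\bE m_n^{r-1}\le C$ for $1\le r<q$. Separating the terms with $b_n>1$ and applying H\"older's inequality to the others,
\[
\bE\sum_iZ_i1_{\{Z_i\ge1\}}\le2\sum_{b_n>1}b_n+\sum_{b_n\le1}b_n^r\,\bE m_n^{r-1}.
\]
Under (C), take $r=3$ and $\Gamma=\ell$. Under (N), take $r=2$ and $\Gamma=\ell N^{1/3}$. In both cases \eqref{eq:slips} bounds the right side by $C|t|\Gamma$. With the bounded constants $c_{n,j}=2\pi k_{n,j}/t$, we conclude from \eqref{eq:tele} that, for large $M$,
\begin{equation}\label{eq:conc}
\bP\Big(\Big|S_N-\sum_{n<N}c_{n,\omega_n}\Big|>M\Gamma\Big)\le C\delta+C/M .
\end{equation}

\emph{Step 5: counting windings under {\rm(C)}.} Put $J_n=\xi_n(1)-\xi_n(0)$ and $\Lambda_n=2\pi(k_{n,2}-k_{n,1})$. Since $g_n$ is continuous on the circle, $\psi_n$ jumps by $J_{n+1}$ at $1/2$, and $\psi_n(1)-\psi_n(0)=J_n-J_{n+1}$. Thus
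\[
|\Lambda_n-J_{n+1}|\le2b_n,\qquad |\Lambda_n-J_n+J_{n+1}|\le2b_n ,
\]
and so $|2\Lambda_n-\Lambda_{n-1}|\le4b_n+2b_{n-1}$. The left side is a multiple of $2\pi$, so it vanishes unless $\max\{b_n,b_{n-1}\}\ge1$. It is therefore at most $6(\hat b_n+\hat b_{n-1})$. Summing and using \eqref{eq:slips},
\[
\sum_{n<N}|\Lambda_n|\le2|\Lambda_0|+12\sum_{n<N}\hat b_n\le C|t|\ell .
\]
Hence $\sum_nc_{n,\omega_n}$ is everywhere within $C\ell$ of a constant.

\emph{Step 6: conclusion.} Let $\tilde S=S_N$ under (C), and $\tilde S=S_N-\sum_nc_{n,\omega_n}$ under (N). Let $\tilde\sigma$ be its standard deviation under $\mu$. Since $\mu(B)\le C|B|^{1-\beta}$ for all $B$, we can fix $\delta$ and $M$ in \eqref{eq:conc} so that $\tilde S$ is within $C\Gamma$ of a constant with $\mu$-probability at least $9/10$.

If $C_*$ is large, then $C\Gamma\le\tilde\sigma/10$. This is immediate under (C). Under (N), Lemma \ref{lem:N} gives $\tilde\sigma^2\ge cN$, while $N\ge c\sigma_I^2\ge cC_*^2\ell^6$. It follows that $|\mu(e^{2i\tilde S/\tilde\sigma})|>1/2$. This contradicts \eqref{eq:spread} applied to $\tilde S$.
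\end{proof}

\subsection{High frequencies}

\begin{prop}\label{prop:high}
Let $d\ge1$, assume {\rm(N)} or {\rm(C)}, and fix $0<a<1/8$. For large $\lambda$ there is an event $G$ with $\mu(G^c)\le C\lambda^{1-q+3qa}$ such that
\[
|\bE(1_Ge^{is\cdot W})|\le Ce^{-c\lambda^a}\qquad\text{for }\lambda^a\le|s|\le\exp(\lambda^{a/2}).
\]
\end{prop}

\begin{proof}
Put $J=\lfloor\lambda^a\rfloor$. We first divide $[0,N)$ into $J'\le CJ$ intervals $I_i=[n_i,n_{i+1})$ such that, for every unit vector $v$, at least $cJ$ of them satisfy
\begin{equation}\label{eq:active}
\Var(v\cdot S_{I_i})\ge c\Var(v\cdot S_N)/J .
\end{equation}
Under (N), take $J$ intervals of nearly equal length and use Lemma \ref{lem:N}.

Under (C), end each interval as soon as the trace of the covariance matrix of $\Sigma^{-1/2}S_{I_i}$ reaches $1/J$. All these traces are at most $2/J$. As $q>3$, the covariance matrices add up to the identity with an error $O(J'/\lambda)$. Taking traces gives $J'\le2dJ$. In any unit direction, the $J'$ normalized variances are at most $2/J$ each and have sum at least $1/2$. So at least $J/8$ of them are at least $1/(4J')$, which is \eqref{eq:active}.

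Let $k=\lfloor\lambda/J^2\rfloor$. Intervals satisfying \eqref{eq:active} have length at least $c\lambda/J>k$. Let $G$ be the event that each $I_i$ of length at least $k$ has at least $J$ good symbols among its first $k$. The bound on $\mu(G^c)$ follows from Lemma \ref{lem:basic}(iii).

Write $\Sigma^{-1/2}s=tv$ with $|v|=1$ and $t>0$, so that $t\le|s|$. We work with the scalar observables $v\cdot g_n$. Let $G_i$ be the intersection of the conditions defining $G$ that concern times before $n_i$, and put $\phi_i=\cL^t_{[0,n_i)}(\rho1_{G_i})$. Then $\|\phi_{i+1}\|_1\le\|\phi_i\|_1$. Since $1_{G_i}$ depends only on symbols, \eqref{eq:condlip} shows that $\phi_i/\rho_{n_i}$ is $C(1+t)$-Lipschitz for $\dist$. It is also bounded by $1$.

Suppose $I_i$ satisfies \eqref{eq:active}. The condition imposed on $I_i$ says that $x_{n_i}$ lies in one of the intervals $B_\omega=h_\omega[0,1]$, where $\omega$ starts at $n_i$, ends at its $J$th good symbol, and has length at most $k$. These intervals have disjoint interiors and $\dist$-diameter at most $C\gamma^J$. Replacing $\phi_i$ by its average on each of them causes a total $L^1$ error of at most $C(1+t)\gamma^J$.

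The first $|\omega|$ twisted operators send $1_{B_\omega}$ to $h_\omega'e^{its_\omega}$. Here $s_\omega$ is $C$-Lipschitz and $h_\omega'\ge c|B_\omega|$. The remaining part $I'$ of $I_i$ has $\sigma_{I'}\ge\sigma_{I_i}-C\sqrt k\ge\sigma_{I_i}/2$. Consequently,
\[
t\sigma_{I'}\ge c|s|J^{-1/2}\ge c\lambda^{a/2},\qquad \sigma_{I'}\ge c\lambda^{(1-a)/2},\qquad \log^6(2+t)\le C\lambda^{3a}.
\]
So Proposition \ref{prop:block} applies to the component $c|B_\omega|e^{its_\omega}$. Bounding the other component trivially, we get $\|\cL^t_{I_i}1_{B_\omega}\|_1\le(1-c\delta)|B_\omega|$. Therefore
\[
\|\phi_{i+1}\|_1\le(1-c\delta)\|\phi_i\|_1+C(1+t)\gamma^J .
\]
This holds for at least $cJ$ indices $i$, and the proposition follows.
\end{proof}

\subsection{Proof for Theorem \ref{thm:convex}}
Fix $p'\in(p,q)$, with $p'>3$ if $q>3$. Given $s\ne0$, write $\Sigma^{-1/2}s=tv$ as above. The variance $|s|^2/t^2$ of $v\cdot S_N$ is at least $\lambda$. Proposition \ref{prop:low}, applied with $p'$ to $v\cdot g_n$, gives
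\[
|\kappa_r(s\cdot W)|\le C|s|^r\lambda^{1-r/2}\qquad(3\le r<p').
\]
So the coefficients of $P_j$ are $O(\lambda^{-j/2})$ for $j<p'-2$. In particular $\Psi_{p'}-\Psi_p=O(\lambda^{1-p/2})$ in $L^1$ and in $L^\infty$. It also follows that the theorem is trivial for bounded $\lambda$.

Let $a>0$ be small and $\lambda$ large. The same proposition and Taylor expansion of the exponential give
\[
\Big|\bE e^{is\cdot W}-\int e^{is\cdot x}\Psi_{p'}(x)\,dx\Big|\le C\lambda^{1-p'/2}(1+|s|)^{C_1}\qquad(|s|\le\lambda^a),
\]
where $C_1$ depends only on $p'$.

Let $Z$ be an independent standard normal vector and $b=\exp(-\lambda^{a/3})$. Let $\phi$ be the density of the law of $W+bZ$ restricted to the event $G$ of Proposition \ref{prop:high}. Its Fourier transform is $\bE(1_Ge^{is\cdot W})e^{-b^2|s|^2/2}$. We use the last display for $|s|\le\lambda^a$, Proposition \ref{prop:high} up to $\exp(\lambda^{a/2})$, and the Gaussian factor beyond that. Fourier inversion gives
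\[
\|\phi-\Psi_{p'}\|_\infty\le C\lambda^{1-p'/2+C_2a},
\]
with $C_2$ independent of $a$.

Integration over the ball $\{|x|\le\lambda^a\}$ costs a factor $C\lambda^{ad}$. Outside this ball $\Psi_{p'}$ is negligible. Since $\phi\ge0$ and $\int\phi\le1=\int\Psi_{p'}$, the mass of $\phi$ outside the ball is, up to a negligible term, at most the $L^1$ error inside it. For small $a$ we conclude that $\phi-\Psi_p=O(\lambda^{1-p/2})$ in $L^1$ and in $L^\infty$, and that $\mu(G^c)\le C\lambda^{1-p}$. Thus, for every Borel set $A$,
\begin{equation}\label{eq:smoothed}
\Big|\bP(W+bZ\in A)-\int_A\Psi_p\Big|\le C\lambda^{1-p/2}\min\{1,|A|\}+C\lambda^{1-p}.
\end{equation}

Now let $A$ be convex. By Chebyshev's inequality we may assume that it lies in the ball of radius $\lambda^p$. Its outer and inner parallel sets $A^\pm$ at distance $\sqrt b$ then satisfy $|A^+\setminus A^-|\le C\lambda^{pd}\sqrt b$. Up to the negligible error $\bP(|Z|>b^{-1/2})$, the number $\mu(W\in A)$ lies between $\bP(W+bZ\in A^-)$ and $\bP(W+bZ\in A^+)$. Applying \eqref{eq:smoothed} to $A^\pm$ proves the theorem. \qed

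\subsection{Proof for Theorem \ref{thm:tv}}
It remains to remove the noise $bZ$ from \eqref{eq:smoothed}. We may assume that $N\asymp\lambda$ is large. Let $D_n=s_\omega'(x_n)$, where $\omega$ is the word of the orbit on $[0,n)$. Then $|D_n|\le C/x_n$ by Lemma \ref{lem:basic}(i), and
\[
D_{n+1}=\big(D_n+g_n'(x_n)\big)h_{n,\omega_n}'(x_{n+1}).
\]

\begin{lem}\label{lem:uni}
There are $k_0,c_0>0$ with the following property. For each $n'\ge k_0$ there are two words on $[n'-k_0,n')$ such that any two orbits following these respective words, and having the same point $x_{n'}$, have values of $D_{n'}$ at distance at least $c_0$.
\end{lem}

\begin{proof}
Let $k_1$ be large. By (N) there are $n\in[n'-k_1-K,n'-k_1)$ and $j$ such that
\[
\psi=(g_n+\zeta_n)\circ h_{n,j}-\zeta_{n+1}
\]
has oscillation at least $1/K$. The first two derivatives of $\zeta_n$ are uniformly bounded, so $|\psi'|\le C$ and $|\psi''(y)|\le C/y$. Hence $|\psi'|\ge1/(4K)$ on an interval of length $c$.

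The intervals $h_\omega[0,1]$ shrink uniformly as the length of $\omega$ grows, because a long word has either many good symbols or a long run of left symbols. So, if $k_1$ is large, some word $\omega$ on $[n+1,n')$ has $h_\omega[0,1]$ inside that interval.

Put $k_0=k_1+K+k_2$. Both of our words use the last symbol at all times before $n$, and end with $\omega$. At time $n$, one uses $j$ and the other uses the last symbol. For either word $x_{n'-k_0}\in Y$, so $D_{n'-k_0}$ is bounded and $D_n=\zeta_n'(x_n)+O(\gamma^{k_2})$. The two values of $D_{n+1}$ therefore differ by $\psi'(x_{n+1})+O(\gamma^{k_2})$, which has modulus at least $1/(8K)$ for large $k_2$. Finally, the word $\omega$ multiplies this difference by $h_\omega'\ge K^{-k_0}$.
\end{proof}

\begin{lem}\label{lem:ball}
With $\ve=\exp(-\log^4N)$, we have $\mu(|D_N|\le2\ve)\le CN^{1-p}$.
\end{lem}

\begin{proof}
We reveal the orbit backwards from $x_N$. Let $\tau_0$ be the last visit to $Y$ at or before time $N$, and $\tau_{i+1}$ the last visit at or before $\tau_i-k_0$. Put $r=\lceil\log^2N\rceil$. By Lemma \ref{lem:basic}(iii), $\tau_r$ exists outside an event of probability at most $Cr^q\theta(N)\le CN^{1-p}$.

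Let $\mathcal F_i$ be generated by $x_N$ and the word $\omega$ on $[\tau_i,N)$. Put $B_i=h_\omega'(x_N)$, which is nonincreasing in $i$. Then $D_N=s_\omega'(x_N)+B_iD_{\tau_i}$. There are at most $(N+1)^{r+1}K^{rk_0}$ possible words on $[\tau_r,N)$. Given $x_N$, each has probability at most $CB_r$, because $x_{\tau_r}\in Y$. So the probability that $\tau_r$ exists and $B_r<\sqrt\ve$ is at most $e^{C\log^3N}\sqrt\ve$.

Let $E_i$ be the event that $\tau_i$ exists, $B_i\ge\sqrt\ve$, and $\mu(|D_N|\le2\ve\mid\mathcal F_i)>0$. These events decrease almost surely. On $E_i$, the values of $D_{\tau_i}$ compatible with $|D_N|\le2\ve$ lie in an $\mathcal F_i$-measurable interval of length $4\sqrt\ve<c_0$.

If $\tau_i<k_0$, then $E_{i+1}$ fails. Otherwise, one of the two words of Lemma \ref{lem:uni} on $[\tau_i-k_0,\tau_i)$ rules out $|D_N|\le2\ve$, and hence $E_{i+1}$. That word has conditional probability at least $c$, since $x_{\tau_i}\in Y$. Therefore $\mu(E_r)\le(1-c)^r$, which completes the proof.
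\end{proof}

For words $\omega$ on $[0,N)$, let $m_\omega=h_\omega'\,\rho\circ h_\omega$, the joint density of the word and $x_N$. Lemma \ref{lem:basic}(i) gives $|m_\omega'|\le Cm_\omega/y$ and $|s_\omega''|\le CN/y$. Let $\chi:[0,\infty)\to[0,1]$ be a Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
\[
\chi_\omega(y)=\chi(y/\ve)\,\chi((1-y)/\ve)\,\chi(|s_\omega'(y)|/\ve).
\]
By Lemma \ref{lem:ball} and the bound $\rho_N\le Cx^{-\beta}$,
\[
\sum_\omega\int(1-\chi_\omega)m_\omega\,dy\le CN^{1-p}.
\]
For any $F\in C^1(\bR)$ with $|F|\le1$, integration by parts gives
\[
\Big|\sum_\omega\int F'(s_\omega)\chi_\omega m_\omega\,dy\Big|=\Big|\sum_\omega\int F(s_\omega)\Big(\frac{\chi_\omega m_\omega}{s_\omega'}\Big)'dy\Big|\le CN\ve^{-3}.
\]
Applying this to the translates of $F$, we obtain, for all $z\in\bR$,
\[
|\bE F(S_N+z)-\bE F(S_N)|\le CN^{1-p}+CN\ve^{-3}|z| .
\]
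Take $z=b\sigma Z$ and average over $Z$. As $b\le\exp(-cN^{a/3})$, the total variation distance between the laws of $W+bZ$ and $W$ is $O(N^{1-p})$. Together with \eqref{eq:smoothed}, this proves Theorem \ref{thm:tv}. \qed

\end{document}
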